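\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bsm}{{\boldsymbol{m}}}
\newcommand{\bsphi}{{\boldsymbol{\varphi}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Projective reconstruction by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Ito, Miura, and Ueda on
recovering linear projections from their multiview variety.
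The argument works in every characteristic, and gives the exact range in which
multiview varieties are dense in a component of the Hilbert scheme.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:introduction}

Fix an algebraically closed field $\bfk$ and vector spaces
$V, W_1, \dots, W_r$ over it, of dimensions $n+1, m_1+1, \dots, m_r+1$.
Write $\bsm = (m_1, \dots, m_r)$ and $|\bsm| = m_1 + \dots + m_r$.
Throughout, $1 \le m_i < n$ for all $i$, and
\begin{align}
 c \coloneqq |\bsm| - n \ge 1.
\end{align}
A \emph{camera} is the projection $\bP(V) \dashrightarrow \bP(W_i)$ given by a
linear surjection $s_i \colon V \to W_i$.
A configuration of $r$ cameras is thus a rational map
\begin{align}
 \bsphi \colon \bP(V) \dashrightarrow
 \bP^\bsm \coloneqq \prod_{i=1}^r \bP(W_i),
\end{align}
and its \emph{multiview variety} $X \subset \bP^\bsm$ is the closure of its image.
Configurations form an open subset $\cC$ of
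$\prod_i \bP(V^\vee \otimes W_i)$,
and the group $G \coloneqq \PGL(V)$ acts on $\cC$ without changing $X$.
To ask how much of $\bsphi$ can be recovered from $X$ is to ask for the fibers
of the rational map
\begin{align}
 \Phi \colon \cC \dashrightarrow \Hilb(\bP^\bsm), \qquad \bsphi \mapsto [X].
\end{align}
We give a short proof of the following theorem,
in which $(1^{n+1})$ stands for $(1, \dots, 1)$.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item For $\bsm \ne (1^{n+1})$, a general fiber of $\Phi$ is one $G$-orbit.
\item For $\bsm = (1^{n+1})$, a general fiber of $\Phi$ is the union of
exactly two $G$-orbits.
\item For $|\bsm| \ge n+2$ and for $\bsm = (1,1,1)$, the image of $\Phi$ is
dense in an irreducible component of $\Hilb(\bP^\bsm)$.
In particular, this holds whenever $|\bsm| \ge 2n-1$.
\end{enumerate}
\end{theorem}

The last assertion follows from the preceding one, since
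$n+1 = |\bsm| \ge 2n-1$ forces $n = 2$ and $\bsm = (1,1,1)$.

In characteristic zero, and with the hypothesis $|\bsm| \ge 2n-1$ in (3),
this is the main theorem of Ito, Miura, and Ueda \cite{IMU}.
Parts (1) and (2) go back to Hartley and Schaffalitzky \cite{HS}.
For $n = 3$ and $\bsm = (2^r)$, results of type (3) are due to
Aholt, Sturmfels, and Thomas \cite{AST} and to Lieblich and Van Meter \cite{LV}.
The sharpness of the bound $2n-1$ is left open in \cite{IMU}.
Part (3) improves that bound for $n \ge 4$,
and Remark~\ref{rm:sharp} shows that no further improvement is possible.

The idea is as follows.
Two general configurations with the same multiview variety differ by rescaling
the $r$ images by forms $g_1, \dots, g_r$ on $V$.
Cramer's rule shows that $g_1$ divides certain derivatives of the equations
of $X$.
In case (1), the common zeros of these derivatives have codimension at least
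two, so $g_1$ is constant.
In case (2), their greatest common divisor is irreducible,
which leaves two choices.
Part (3) is a second divisibility statement, for exterior forms.
Besides dimension counts and unique factorization, we use only the description
of the tangent space of the Hilbert scheme and the Auslander--Buchsbaum formula,
and these two are needed only for (3).

Section~\ref{sc:equations} sets up the equations of $X$.
Sections \ref{sc:one}, \ref{sc:two}, and \ref{sc:dominance} treat the three
parts of Theorem~\ref{th:main} in turn.
Section~\ref{sc:comparison} compares the argument with earlier ones
and records what it owes to them.

\section{The equations of a multiview variety}\label{sc:equations}

Put $W \coloneqq \bigoplus_i W_i$, and write $x_i \in W_i \subset W$ for the
components of $x \in W$.
Let $W^\circ$ be the set of $x$ with all $x_i \ne 0$,
and let $\Xhat \subset W^\circ$ be the preimage of $X$.
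For $t \in \bfk^r$ we set $t \cdot x \coloneqq (t_1 x_1, \dots, t_r x_r)$.

A general $(s_1, \dots, s_r) \colon V \to W$ is injective,
and we identify $V$ with its image.
Two such configurations lie in the same $G$-orbit if and only if their
subspaces lie in the same orbit of the torus $T \coloneqq (\bfk^\times)^r$.
We write $V$ as the kernel of a surjection
\begin{align}
 B \colon W \to Q, \qquad \dim Q = r+c-1,
\end{align}
and define
\begin{align}
 F(x) \coloneqq Bx_1 \wedge \dots \wedge Bx_r \in \ext^r Q.
\end{align}

From now on all configurations are general, or equivalently, $B$ is general.
In other words, we restrict $\Phi$ to a dense $G$-invariant open set
$\Omega \subset \cC$ on which it is a morphism and on which the lemmas below
hold for every ordering of the cameras.
We check in Remark~\ref{rm:boundary} that a general fiber loses nothing by this
restriction.
In particular, each projection $V \to \bigoplus_{i \in I} W_i$ is injective or
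surjective.
The subspaces $K_i \coloneqq \ker s_i$ have codimension $m_i+1 \ge 2$ in $V$,
and none of them contains another.
We set $V^\circ \coloneqq V \cap W^\circ = V \setminus \bigcup_i K_i$.

\begin{lemma}\label{lm:equations}
A point $x \in W^\circ$ lies in $\Xhat$ if and only if $F(x) = 0$.
\end{lemma}

\begin{proof}
The equation $F(x) = 0$ says that $t \cdot x \in V$ for some nonzero
$t \in \bfk^r$.
It holds on $T \cdot V^\circ$, which is dense in $\Xhat$.
Conversely, let $0 \ne v = t \cdot x \in V$ and $I = \{ i \mid t_i = 0 \}$.
The projection $V \to \bigoplus_{i \in I} W_i$ kills $v$, so it is surjective.
Choose $u \in V$ with $u_i = x_i$ for all $i \in I$.
Then the limit of $\bsphi(v + \epsilon u)$ at $\epsilon = 0$ is the point of
$\bP^\bsm$ represented by $x$.
\end{proof}

Define linear maps $b_i \colon V \to Q$ by $b_i(v) \coloneqq Bv_i$, so that
$b_1 + \dots + b_r = 0$, and put
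\begin{align}
 \beta(v) \coloneqq b_2(v) \wedge \dots \wedge b_r(v).
\end{align}
Reordering the cameras changes $\beta$ only by a sign.

\begin{lemma}\label{lm:count}
\leavevmode
\begin{enumerate}
\item The set $\Sigma \coloneqq \{ v \in V^\circ \mid \beta(v) = 0 \}$
has codimension at least $c+1$ in $V$.
\item The set
$\Gamma \coloneqq \{ v \in V^\circ \setminus \Sigma \mid
Bw \wedge \beta(v) = 0 \text{ for all } w \in W_1 \}$
has codimension at least $m_1 c$ in $V$.
\item If $m_r = 1$ and $w_1, w_2$ is a basis of $W_r$, then
$b_2(v), \dots, b_{r-1}(v), Bw_1, Bw_2$ are linearly independent for general
$v \in K_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(v, B)$ with $v \in W^\circ$ and $Bv = 0$ form a vector bundle over
$W^\circ$, of total dimension $\dim \Hom(W,Q) + n+1$.
A subset of codimension $k$ in it meets the fiber $V^\circ$ over a general $B$
in codimension at least $k$.
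We may therefore fix $v$ and count conditions on $B$.

Extend each $v_i$ to a basis of $W_i$.
The equation $Bv = 0$ determines $Bv_1$, and leaves the images of all the other
basis vectors arbitrary.
For $r-1$ arbitrary vectors $Bv_2, \dots, Bv_r$ in a space of dimension $r+c-1$,
linear dependence is a condition of codimension $c+1$.
This gives (1).
If they are independent, their span has codimension $c$,
and the condition in (2) puts $m_1$ further arbitrary vectors in this span.
This gives (2).
For (3), make the same count with $v_r = 0$ and $v_1, \dots, v_{r-1} \ne 0$.
The $r$ vectors in question are then arbitrary, and $r \le \dim Q$.
\end{proof}

For $v \in V^\circ \setminus \Sigma$, the only relation among the $b_i(v)$ is,
up to a scalar, that their sum is zero.
So $t \cdot v \in V$ only if $t_1 = \dots = t_r$.
Hence $\bsphi$ is generically injective, and $X$ has dimension $n$ and
codimension $c$.

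\section{One reconstruction in the case $\bsm \ne (1^{n+1})$}\label{sc:one}

Let $V = \ker B$ and $V' = \ker B'$ be two general configurations with the same
multiview variety $X$, and define $F'$ from $B'$ as before.
The next lemma holds for every $\bsm$.

\begin{lemma}\label{lm:cramer}
There is a tuple $g = (g_1, \dots, g_r)$ of nonzero forms on $V$, all of the same
degree, with the following properties.
\begin{enumerate}
\item For every $w \in W_i$, the form $g_i(v)$ divides
$F'(v_1, \dots, v_{i-1}, w, v_{i+1}, \dots, v_r)$.
\item The zeros of $g_1$ in $V^\circ$ lie in $\Sigma \cup \Gamma$.
\item The vectors $g(v) \cdot v$ for $v \in V$ span $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:equations}, $F'$ vanishes on $V$.
So $B'v_1, \dots, B'v_r$ are linearly dependent over the function field of $V$.
Clearing denominators, taking a homogeneous part, and removing common factors,
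we get a relation
\begin{align}\label{eq:relation}
 g_1(v) \, B'v_1 + \dots + g_r(v) \, B'v_r = 0,
 \qquad \gcd(g_1, \dots, g_r) = 1,
\end{align}
with forms $g_i$ of the same degree.
For $j \ge 2$, its exterior product with $\bigwedge_{k \ne 1, j} B'v_k$ is
Cramer's rule
\begin{align}
 g_j \bigwedge_{k \ne 1} B'v_k = \pm \, g_1 \bigwedge_{k \ne j} B'v_k.
\end{align}
As the $g_j$ have no common factor, $g_1$ divides $\bigwedge_{k \ne 1} B'v_k$.
This proves (1) for $i = 1$, and by symmetry for all $i$.

Let $v \in V^\circ$ and $g_1(v) = 0$.
Then $F'(w, v_2, \dots, v_r) = 0$ for all $w \in W_1$.
Since $F$ and $F'$ have the same zeros by Lemma~\ref{lm:equations}, we get
$Bw \wedge \beta(v) = F(w, v_2, \dots, v_r) = 0$, which is (2).
In particular $g_1 \ne 0$, and by symmetry all $g_i$ are nonzero.

By \eqref{eq:relation}, the vectors $g(v) \cdot v$ span a subspace $U \subset V'$.
For general $v$, the vectors $g(v) \cdot v$ and $v$ represent the same point of
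$\bP^\bsm$, so $\bP(U)$ dominates $X$.
Hence $\dim U \ge n+1$ and $U = V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}.(1)]
If $\bsm \ne (1^{n+1})$, then $c \ge 2$ or some $m_i \ge 2$,
so we may order the cameras so that $m_1 c \ge 2$.
By Lemmas \ref{lm:cramer}.(2) and \ref{lm:count}, the zero set of $g_1$ has
codimension at least two in $V$.
Thus $g_1$ is constant.
Then all $g_i$ have degree zero, so that $g \in T$ and $V' = g \cdot V$.
\end{proof}

\section{Two reconstructions in the case $\bsm = (1^{n+1})$}\label{sc:two}

Here $r = n+1 \ge 3$ and $\dim V = \dim Q = r$, so $F$ is a single multilinear
form.
Identify each $W_i$ with $\bfk^2$, and write $[\ ,\ ]$ for the determinant of two
vectors in $\bfk^2$.
A general $V$ is the graph of a general $r \times r$ matrix $A = (a_{ij})$:
its elements are given by
\begin{align}\label{eq:graph}
 v_i = \bigl( z_i, (Az)_i \bigr), \qquad z \in \bfk^r,
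\end{align}
and we may take $Bx = q - Ap$, where $x_i = (p_i, q_i)$.

Let $V^\perp$ be the orthogonal complement of $V$ for the symplectic form
$\sum_i [x_i, y_i]$ on $W$.
The map $V \mapsto V^\perp$ is an involution of the Grassmannian which permutes
the $T$-orbits, so we may assume that $V^\perp$ is general along with $V$.

\begin{lemma}\label{lm:dual}
The subspaces $V$ and $V^\perp$ have the same multiview variety,
and lie in different $T$-orbits.
\end{lemma}

\begin{proof}
For $x \in W^\circ$, the subspace $L = \bigoplus_i \bfk x_i$ satisfies
$L^\perp = L$.
The conditions $V \cap L \ne 0$, $V + L \ne W$, and $V^\perp \cap L \ne 0$ are
therefore equivalent, and Lemma~\ref{lm:equations} gives the first claim.
If $V^\perp = t \cdot V$ with $t \in T$, then $\sum_i t_i [u_i, v_i] = 0$ for all
$u, v \in V$.
This means that $t_i a_{ij} = t_j a_{ji}$ for all $i, j$.
It implies $a_{12} a_{23} a_{31} = a_{21} a_{32} a_{13}$,
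which fails for general $A$.
\end{proof}

For $v \in V$, the linear form $w \mapsto F(v_1, \dots, w, \dots, v_r)$ on $W_i$
vanishes at $w = v_i$.
The two coordinates of $v_i$ are coprime linear forms on $V$, so
\begin{align}\label{eq:Delta}
 F(v_1, \dots, v_{i-1}, w, v_{i+1}, \dots, v_r) = \Delta_i(v) \, [v_i, w]
\end{align}
for a form $\Delta_i$ of degree $r-2$ on $V$.

\begin{lemma}\label{lm:irreducible}
Each $\Delta_i$ is irreducible.
\end{lemma}

\begin{proof}
By symmetry we may take $i = 1$.
In the coordinates \eqref{eq:graph}, the identity \eqref{eq:Delta} for
$w = (0,1)$ reads
\begin{align}
 z_1 \Delta_1
 = \det \bigl( \delta_{jk} (Az)_j - a_{jk} z_k \bigr)_{2 \le j, k \le r}.
\end{align}
So the coefficients of $\Delta_1$ are polynomials in $A$.
Irreducibility is an open condition on forms of a given degree,
and hence one example suffices.
Take $(Az)_j = z_1 + z_{j+1}$ for $2 \le j \le r$, where $z_{r+1}$ means $z_2$.
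Then
\begin{align}
 z_1 \Delta_1 = \prod_{j=2}^r (z_1 + z_j) - \prod_{j=2}^r z_j.
\end{align}
The right-hand side is not divisible by $z_1^2$, so we may set $z_1 = 1$.
We obtain $(P - M) z_2 + P$, where $P = \prod_{j \ge 3} (1 + z_j)$ and
$M = \prod_{j \ge 3} z_j$.
This has degree one in $z_2$ and coprime coefficients, so it is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}.(2)]
Let $V'$ and $g$ be as in Section~\ref{sc:one}.
The forms $F$ and $F'$ have the same zeros, and they are squarefree because they
are multilinear.
So they are proportional, and $g_i$ divides $\Delta_i$ by
Lemma~\ref{lm:cramer}.(1) and \eqref{eq:Delta}.
If the $g_i$ are constant, then $V' \in T \cdot V$.
Otherwise Lemma~\ref{lm:irreducible} gives $g_i = t_i \Delta_i$ for some
$t \in T$, and Lemma~\ref{lm:cramer}.(3) gives
\begin{align}
 V' = t \cdot \operatorname{span}
 \bigl\{ (\Delta_1(v) v_1, \dots, \Delta_r(v) v_r) \bigm| v \in V \bigr\}.
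\end{align}
This span depends only on $V$.
Hence the fiber contains at most two orbits,
and by Lemma~\ref{lm:dual} it contains exactly two.
\end{proof}

\begin{remark}\label{rm:boundary}
For any $\bsm$ and for general $\bsphi$, no configuration outside $\Omega$ has the
same multiview variety as $\bsphi$.
Indeed, let $Y \subset \Omega \times (\cC \setminus \Omega)$ be the set of pairs
$(\bsphi, \bsphi')$ with the same multiview variety.
It is constructible, being defined by the conditions that the image of $\bsphi'$
has dimension $n$ and that $F$ vanishes on it.
The fibers of $Y \to \cC \setminus \Omega$ consist of at most two orbits,
so $\dim Y < \dim \cC + \dim G$.
The nonempty fibers of $Y \to \Omega$ have dimension at least $\dim G$,
since a generically finite $\bsphi'$ has a finite stabilizer.
Hence $Y$ does not dominate $\Omega$.
\end{remark}

\section{Dominance for $|\bsm| \ge n+2$ and $\bsm = (1,1,1)$}
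\label{sc:dominance}

The tangent space of $\Hilb(\bP^\bsm)$ at $[X]$ is $\Hom(I_X, \cO_X)$,
where $I_X$ is the ideal sheaf of $X$ \cite[Theorem 2.4]{Har}.
We bound its dimension by evaluating its elements on $F$.
Let $R$ be the ring of polynomial functions on $V$,
so that $b_i \in Q \otimes R$.

\begin{lemma}\label{lm:tangent}
The space $\Hom(I_X, \cO_X)$ embeds in the space of those
$\omega \in \ext^r Q \otimes R$, homogeneous of degree $r$ on $V$, which satisfy
\begin{align}\label{eq:omega}
 \omega \wedge b_i = 0 \quad \text{and} \quad \omega|_{K_i} = 0
 \qquad (i = 1, \dots, r).
\end{align}
\end{lemma}

\begin{proof}
The coordinates of $F$ are sections of $I_X(1, \dots, 1)$.
For $\nu \in \Hom(I_X, \cO_X)$, we thus get a regular map
$\nu(F) \colon \Xhat \to \ext^r Q$, homogeneous of degree one in each $x_i$.
Its restriction to $V^\circ$ extends to a polynomial map $\omega$ of degree $r$,
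since $V \setminus V^\circ$ has codimension at least two.

Applying $\nu$ to the identity $F(x) \wedge Bx_i = 0$ gives
$\omega \wedge b_i = 0$.
Next, take $u \in V^\circ$ and a general $v \in K_1$, so that
$v_2, \dots, v_r \ne 0$.
Then
\begin{align}
 \omega(v + \epsilon u)
 = \epsilon \, \nu(F)(u_1, v_2 + \epsilon u_2, \dots, v_r + \epsilon u_r),
\end{align}
and the last factor is regular at $\epsilon = 0$.
So $\omega$ vanishes on $K_1$, and likewise on each $K_i$.

It remains to see that $\omega$ determines $\nu$.
The differential of $F$ at $v \in V^\circ \setminus \Sigma$ is the map
$w \mapsto Bw \wedge \beta(v)$ on $W$.
Its rank is $c$, the codimension of $X$,
so the coordinates of $F$ generate $I_X$ on a dense open subset of $X$.
If $\omega = 0$, then $\nu(F) = 0$ by homogeneity, so $\nu$ vanishes on this open
subset.
As $X$ is integral, $\nu = 0$.
\end{proof}

\begin{lemma}\label{lm:division}
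If $c \ge 2$, then every $\omega \in \ext^r Q \otimes R$ satisfying
\eqref{eq:omega} equals $q \wedge \beta$ for some $q \in Q \otimes R$.
\end{lemma}

\begin{proof}
Let $C$ be the cokernel of $q \mapsto q \wedge \beta$.
The sequence
\begin{align}
 0 \to R^{r-1} \xrightarrow{(b_2, \dots, b_r)} Q \otimes R
 \xrightarrow{\ \wedge \beta\ } \ext^r Q \otimes R \to C \to 0
\end{align}
is exact.
Indeed, if $q \wedge \beta = 0$, then $q = \sum_{i \ge 2} a_i b_i$ for unique
functions $a_i$ which are regular where $\beta \ne 0$.
They are polynomials, since the zeros of $\beta$ lie in
$\Sigma \cup \bigcup_i K_i$, which has codimension at least two.
The Auslander--Buchsbaum formula
$\operatorname{pd} C_\fp + \operatorname{depth} C_\fp = \operatorname{ht} \fp$,
valid when $C_\fp \ne 0$ \cite[Theorem 19.9]{Eis},
now shows that the associated primes of $C$ have height at most two.
So it suffices to solve $\omega = q \wedge \beta$ over $R_\fp$ for each prime
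$\fp$ of height at most two.

If $\beta$ is nonzero modulo $\fp$, then $b_2, \dots, b_r$ are part of a basis of
$Q \otimes R_\fp$, and the equations $\omega \wedge b_i = 0$ say that $\omega$ is a
multiple of their product $\beta$.

Otherwise, since $\Sigma$ has codimension at least $c+1 \ge 3$, the prime $\fp$ is
the ideal of some $K_i$ with $m_i = 1$.
We may assume $i = r$.
Then
\begin{align}
 \fp = (y_1, y_2), \qquad b_r = y_1 e_1 + y_2 e_2,
\end{align}
where $y_1, y_2$ are the coordinates of $v_r$ in a basis $w_1, w_2$ of $W_r$,
and $e_j = Bw_j$.
By Lemma~\ref{lm:count}.(3), there is a basis of $Q \otimes R_\fp$ of the form
$b_2, \dots, b_{r-1}, e_1, e_2, \dots, e_{c+1}$.
In this basis, \eqref{eq:omega} gives
\begin{align}
 \omega = \eta \wedge b_2 \wedge \dots \wedge b_{r-1}, \qquad
 \eta = \sum_{j<k} h_{jk} \, e_j \wedge e_k, \qquad
 \eta \wedge b_r = 0,
\end{align}
with all $h_{jk} \in \fp R_\fp$.
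The equation $\eta \wedge b_r = 0$ says that $h_{jk} = 0$ for $j \ge 3$,
and that $y_1 h_{2k} = y_2 h_{1k}$ for $k \ge 3$.
Hence $(h_{1k}, h_{2k}) = f_k (y_1, y_2)$ for $k \ge 3$, with $f_k \in R_\fp$.
As $h_{12} \in \fp R_\fp$, we can also write $h_{12} = y_1 f_2 - y_2 f_1$.
Then $\eta = b_r \wedge \sum_{k \ge 1} f_k e_k$,
so $\omega$ is a multiple of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}.(3)]
By parts (1) and (2), the closure of the image of $\Phi$ is an irreducible variety
of dimension at least
\begin{align}
 N \coloneqq \dim \cC - \dim G = (n+1) \dim Q - (r-1).
\end{align}
It is therefore a component of the Hilbert scheme as soon as
$\dim \Hom(I_X, \cO_X) \le N$.

Let $c \ge 2$.
By Lemma~\ref{lm:division}, each $\omega$ in Lemma~\ref{lm:tangent} equals
$q \wedge \beta$, and by comparing degrees we may take $q \in \Hom(V, Q)$.
The map $q \mapsto q \wedge \beta$ kills the $r-1$ linearly independent elements
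$b_2, \dots, b_r$ of $\Hom(V, Q)$.
So these $\omega$ form a space of dimension at most $N$.

If $\bsm = (1,1,1)$, then $\omega$ is a cubic form on $\bP^2$ vanishing at the three
distinct points $\bP(K_i)$.
Such forms make up a space of dimension $7 = N$.
\end{proof}

\begin{remark}\label{rm:sharp}
The conclusion of Theorem~\ref{th:main}.(3) fails in all the remaining cases.
There $c = 1$, and the image of $\Phi$ has dimension $N = nr+1$, because the
stabilizers are finite.
It lies in the linear system of divisors of degree $(1, \dots, 1)$,
whose dimension exceeds $N$ by
\begin{align}
 \prod_{i=1}^r (m_i+1) - r(|\bsm|-1) - 2.
\end{align}
For $r = 2$ this equals $(m_1-1)(m_2-1)$, which is positive since $m_1, m_2 < n$ and
$m_1 + m_2 = n+1$.
For $\bsm = (1^r)$ it equals $2^r - r(r-1) - 2$, which is zero for $r = 3$ and
positive for $r \ge 4$.
For $r \ge 3$, raising some $m_i$ by one increases it by at least
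$2^{r-1} - r > 0$.
\end{remark}

\section{Relation to earlier proofs}\label{sc:comparison}

The subspace $V \subset W$ is Triggs's \emph{joint image} \cite{Tri},
and the scale factors $g_i$ are known in computer vision as
\emph{projective depths}; see \cite{NHT} for their role in arbitrary dimension.
Determinantal equations for multiview varieties are well known,
in forms much stronger than Lemma~\ref{lm:equations} \cite{AST, CDG, Li}.

Hartley and Schaffalitzky \cite{HS} bring the cameras to a normal form and solve
for its entries from the minors which make up a Grassmann tensor.
For $c = 1$ this tensor is our $F$.
Their method gives an algorithm, and for $c \ge 2$ it needs only one Grassmann
tensor rather than the whole of $X$.
We do not reprove these refinements,
and in return we never have to solve for the entries.

The closest work is \cite{IMU}, and two of its ideas are used above.
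The first is to look at the subvarieties $\bP(W_1) \times \{y\}$ of $X$,
which leads to the threshold $m_1 c \ge 2$ there as well.
The second is the dual configuration, and the first half of Lemma~\ref{lm:dual}
restates their argument for it.
In \cite{IMU}, the inverse of $\bsphi$ is recovered from a linear system of Weil
divisors on $X$.
This requires showing that the graph of $\bsphi$ is smooth, that $X$ is normal,
and that the graph is a small resolution of $X$,
which is done with Bertini-type theorems for vector bundles and the
Cohen--Macaulay property of degeneracy loci.
Lemma~\ref{lm:cramer} replaces all of these steps,
and Lemma~\ref{lm:irreducible} replaces the study of exceptional divisors in the
case $\bsm = (1^{n+1})$.
For $n = 3$ and $\bsm = (2^r)$, Lieblich and Van Meter \cite{LV} also show directly
that the birational map relating two configurations is linear,
by working outside a set of codimension two.

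For $\bsm = (1^{n+1})$, the coefficients of $F$ are, up to sign, the principal
minors of $A$.
The bound of two orbits is thus the generic case of the theorems of Hartfiel and
Loewy \cite{HL, Loe} on matrices with equal principal minors.
Factorizations of cofactors are an established tool in that subject;
see Al Ahmadieh and Vinzant \cite{AV}.

As in \cite{AST, IMU}, dominance is deduced from a bound on a tangent space.
The computation in \cite{IMU} passes through the Hilbert scheme of graphs and
cohomology vanishing on the graph,
and it uses $|\bsm| \ge 2n-1$ to identify the graph with $X$.
Lemma~\ref{lm:division}, which is in the spirit of the de Rham--Saito division
lemma \cite{Sai}, takes place in a polynomial ring and allows $X$ to be singular.
For determinantal subvarieties of a single projective space, results analogous to
Theorem~\ref{th:main}.(3) can be found in \cite{FF, Kle}.

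\end{document}
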